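\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\title{The memory cost of phase information in the Stochastic--Quantum correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the stochastic--quantum correspondence, the phase information of a quantum lift is carried by continuation probabilities that may depend on the entire history of experimental procedures. We determine how much of that history a stochastic realizer has to retain. For $N$ configurations and $m$ steps, we construct a realizer with $O((m/\varepsilon)^{N-1})$ memory states that reproduces the quantum probabilities of every context to within $\varepsilon$, and whose continuation probabilities determine the lifted state exactly. The same realizer is faithful at any number of adaptively chosen recordings. We prove lower bounds for all realizers of a finite family of unitary procedures with a spectral gap, a class that includes the standard universal gate sets. At every fixed error $0<\varepsilon<1-1/N$, the least number of memory states is $\Theta(m^{N-1})$. At zero error it is $e^{\Theta(m)}$, even for a qubit. Uniformly in $\varepsilon\leq1/4$, the least number of memory bits is $\Theta(\min\{m,\log(m/\varepsilon)\})$.
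\end{abstract}

\section{Introduction}

The stochastic--quantum correspondence treats Hilbert-space dynamics as a representation of the transition probabilities of a system that occupies a definite configuration at all times \cite{Barandes,DoukasEmergence}. If this view is adopted, everything that quantum phases predict must be accounted for by the stochastic process.

To set up the problem, take a configuration space $X=\{1,\ldots,N\}$ with $N\geq2$, and write $\hat P^i=|i\rangle\langle i|$ for the configuration projectors on $\mathbb C^N$. At each of $m$ steps an experimenter chooses a setting $c_k$, which selects a procedure. The lift of this procedure is a completely positive trace-preserving (CPTP) map $\Lambda^{(c_k)}$. The sequence $\mathbf c=(c_1,\ldots,c_m)$ is called the context, and its rooted kernels are
\begin{equation}
	[\Gamma_{\mathbf c[1:k]}]_{ji}
	=\Tr\bigl[\hat P^j\,\Lambda^{(c_k)}\circ\cdots\circ\Lambda^{(c_1)}(\hat P^i)\bigr].
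	\label{eq:rooted}
\end{equation}
A \emph{context-dependent stochastic realizer} \cite{DoukasPhase} is a collection of conditional laws
\begin{equation}
	p(x_k\mid x_{k-1},\ldots,x_0;\,c_1,\ldots,c_k)
	\label{eq:conditionals}
\end{equation}
whose trajectories reproduce these kernels in every context.

Doukas \cite{DoukasPhase} showed that the continuation probabilities of such a realizer encode the off-diagonal part of the lifted state, and that informationally complete continuations recover it. He also showed that a realizer can be chosen to record its configuration faithfully in an idealized measurement. In later work he identified the density matrix with the linear response function that collects all continuation probabilities \cite{DoukasProcedures}.

The realizer exhibited in \cite{DoukasPhase} samples each configuration directly from Eq.~\eqref{eq:rooted}. It does so by keeping the whole list of earlier settings, which has $r^m$ possible values when $r$ procedures are available. A parameter count in the same work suggests that the lifted state is a compressed form of this list. That count does not tell us whether a stochastic process can perform the compression. Nor does the finite dimension of the response space, because a linear update need not be a stochastic one.

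Several results indicate that compression has limits. Hardy \cite{Hardy} proved that an exact ontological model of all qubit experiments has infinitely many states. Montina \cite{Montina} proved, under regularity assumptions, that a Markovian model needs $2N-2$ continuous variables. These theorems do not apply to finitely many procedures and steps, where a finite model always exists. Tasks built from commuting rotations give unbounded separations between classical and quantum memory \cite{GalvaoHardy,Ng}, although $\Theta(N^2)$ classical states suffice if one preserves only whether a probability exceeds a threshold \cite{ChenWu}. Fankhauser, Fiderer and Briegel \cite{Fankhauser} have suggested that universal quantum dynamics may require unbounded dependence on the past. We know of no earlier matching upper and lower bounds on the memory required by a fixed universal family of procedures.

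This paper answers two questions. How much memory is necessary and sufficient for a realizer to carry phase information through $m$ steps? And does this amount increase if the realizer must be faithful at every recording made during the experiment?

For the first question, we find that the required number of memory states is $\Theta(m^{N-1})$ at any fixed nontrivial error, and exponential in $m$ at zero error. The lower bounds are the main contribution. They make no assumption about what the memory represents or how it is updated. For the second question, we show that a single realizer of the optimal order is faithful at all recordings, and that it reproduces their correlations with one another and with later configurations.

Section~2 defines the memory of a realizer, states the memory law, gives the construction and derives the lower bounds from two estimates. Section~3 treats repeated recordings. The two estimates are proved in the Appendices.

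\section{Phase information and memory}

\subsection{Realizers with finite memory}

\subsubsection{Memory states}

A \emph{realizer with $M$ memory states} consists of the following data:
\begin{enumerate}
	\item sets $S_0,\ldots,S_m$ of at most $M$ states each, with a configuration $x(s)\in X$ attached to every state;
	\item for each root configuration $i$, a law for $s_0\in S_0$ supported on states with $x(s_0)=i$;
	\item for each step $k$ and setting $c$, a stochastic kernel $T_k^{(c)}(s_k\mid s_{k-1})$.
\end{enumerate}
In context $\mathbf c$ the memory is updated by $T_k^{(c_k)}$, and the trajectory is $x_k=x(s_k)$. The kernels may have arbitrary real entries and may depend on both $k$ and $m$. Note that $M\geq N$.

Summing over the memory gives path laws on $X$ with conditionals of the form \eqref{eq:conditionals}. Conversely, for finitely many settings, every family \eqref{eq:conditionals} arises in this way, since $s_k$ can be the full history of configurations and settings. The definition therefore measures the size of a realizer without excluding any. The realizer of \cite{DoukasPhase} stores $(x_0,x_k,c_1,\ldots,c_k)$ and has $M\leq N^2r^m$.

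A realizer has \emph{error at most $\varepsilon$} if
\begin{equation}
	\frac12\sum_j\Bigl|\Pr\nolimits_{\mathbf c}(x_k=j\mid x_0=i)-[\Gamma_{\mathbf c[1:k]}]_{ji}\Bigr|\leq\varepsilon
	\label{eq:error}
\end{equation}
for all $\mathbf c$, $i$ and $k\leq m$. We write $M(m,\varepsilon)$ for the least number of memory states of such a realizer.

For unitary procedures, the lifted state $\psi_k$ reached from a root configuration is pure, and one can also ask that it be readable from the memory in a single run. We call a realizer \emph{state-resolving} with error $\varepsilon$ if it satisfies Eq.~\eqref{eq:error} and there are density matrices $\rho_s$, $s\in S_m$, with
\begin{equation}
	\E\,\Tr(\rho_{s_m}\psi_m)\geq1-\varepsilon
	\label{eq:resolving}
\end{equation}
for every context and root configuration. We write $M_*(m,\varepsilon)$ for the corresponding least memory. Reproducing the probabilities does not by itself imply Eq.~\eqref{eq:resolving}: in the Kochen--Specker model of a qubit \cite{KochenSpecker}, for example, each hidden state is compatible with a whole hemisphere of quantum states.

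\subsubsection{Procedure families with a spectral gap}

Let $G=SU(N)$. We call unitary procedures $U_1,\ldots,U_r\in G$ \emph{gapped} if there is $\lambda\in(0,1)$ such that, in every continuous unitary representation $\pi$ of $G$,
\begin{equation}
	\Bigl\|\frac1r\sum_{c=1}^r\pi(U_c)-\Pi\Bigr\|\leq\lambda,
	\qquad \Pi:=\int_G\pi(g)\,dg.
	\label{eq:gap}
\end{equation}
Here $\Pi$ is the projector onto the invariant vectors. If $U_w$ is the product of the unitaries along a uniformly random word $w$ of $b$ settings, it follows that
\begin{equation}
	\|\E\,\pi(U_w)-\Pi\|\leq\lambda^b.
	\label{eq:gapword}
\end{equation}

Bourgain and Gamburd \cite{BourgainGamburd} proved that if finitely many elements of $SU(N)$ have algebraic entries and generate a dense subgroup, then their symmetric averaging operator on $L^2(G)$ has a spectral gap. By the Peter--Weyl theorem, any such family that is closed under inverses and contains the identity is gapped. One example consists of the identity, the Hadamard and $\pi/8$ gates, and their inverses, all normalized to determinant one.

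\subsection{The memory law}

In what follows, constants may depend on $N$ and on the procedure family. Any other dependence is stated.

\paragraph{Theorem 1.}
{\itshape Fix a finite gapped family of unitary procedures.
\begin{enumerate}[label=\textup{(\alph*)}]
	\item For all $m\geq1$ and $0<\varepsilon<1$,
	\begin{equation}
		M(m,\varepsilon)\leq M_*(m,\varepsilon)\leq N\,(4Nm/\varepsilon)^{N-1}.
		\label{eq:upper}
	\end{equation}
	\item For every fixed $0<\varepsilon<1-1/N$, with constants depending on $\varepsilon$,
	\begin{equation}
		M(m,\varepsilon)=\Theta(m^{N-1}).
	\end{equation}
	\item There is $\kappa>0$ such that, for all $m\geq1$ and $\varepsilon\geq0$,
	\begin{equation}
		M(m,\varepsilon)\geq\min\bigl\{e^{\kappa m},\ \tfrac14\varepsilon^{-1/8}\bigr\}.
		\label{eq:smallerror}
	\end{equation}
	In particular $M(m,0)=e^{\Theta(m)}$. Uniformly in $m\geq1$ and $0\leq\varepsilon\leq1/4$,
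	\begin{equation}
		\log M(m,\varepsilon)=\Theta\bigl(\min\{m,\log(m/\varepsilon)\}\bigr).
		\label{eq:bits}
	\end{equation}
	\item There is $\kappa'>0$ such that, uniformly in $m$ and in $e^{-\kappa'm}\leq\varepsilon\leq1/4$,
	\begin{equation}
		M_*(m,\varepsilon)=\Theta\bigl((m/\varepsilon)^{N-1}\bigr).
	\end{equation}
\end{enumerate}}

The range in (b) cannot be enlarged. At $\varepsilon=0$ part (c) applies, and at $\varepsilon=1-1/N$ it suffices to draw every $x_k$ with $k\geq1$ uniformly, so that $M=N$.

Throughout, $\Omega$ is the manifold of rank-one projectors, $d=2(N-1)$ is its real dimension, and $\mu$ is its invariant probability measure. We use the trace distance $\sqrt{1-\Tr\phi\psi}$ on $\Omega$. A ball of radius $t\leq1$ has measure $t^d$.

\subsection{Encoding the lifted state in a finite register}
\label{sec:construction}

The construction applies to arbitrary CPTP procedures. It discretizes the Beltrametti--Bugajski model \cite{Beltrametti}, whose hidden variable is a pure state. It uses the known fact that mixtures of points from a net approximate a pure state quadratically better than a single point does \cite{AubrunSzarek,Akibue}. We include the short proof in the form we need.

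\subsubsection{Rounding to a finite set of states}

Put $\eta=\varepsilon/m$ and $\mathcal D_\eta(\rho)=(1-\eta)\rho+\eta\Tr(\rho)I/N$. Let $\Sigma\subset\Omega$ be a maximal set that contains the $\hat P^i$ and has pairwise distances greater than $\sqrt{\eta/N}$. The balls of half this radius about its points are disjoint, so
\begin{equation}
	|\Sigma|\leq(4N/\eta)^{N-1}.
	\label{eq:netsize}
\end{equation}
By maximality, each $\psi\in\Omega$ has some $\phi\in\Sigma$ with $\Tr\phi\psi\geq1-\eta/N$.

For every density matrix $\rho$, the state $\mathcal D_\eta(\rho)$ lies in the convex hull of $\Sigma$. Indeed, let $H$ be a traceless Hermitian matrix with largest eigenvalue $h$, and let $\psi$ project onto a corresponding eigenvector. Every eigenvalue is at least $-(N-1)h$, so $H\geq h\psi-(N-1)h(I-\psi)$. For the point $\phi\in\Sigma$ just described,
\begin{equation}
	\Tr H\phi\geq h\bigl[1-N(1-\Tr\phi\psi)\bigr]\geq(1-\eta)h\geq\Tr\bigl[H\mathcal D_\eta(\rho)\bigr].
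\end{equation}
Hence no hyperplane separates $\mathcal D_\eta(\rho)$ from the convex hull.

Take the memory states to be the pairs $(x,\phi)\in X\times\Sigma$, starting from $(i,\hat P^i)$. Under setting $c$, draw the new register $\phi'\in\Sigma$, and then the new configuration $x'$, so that
\begin{equation}
	\E[\phi'\mid x,\phi]=\mathcal D_\eta\bigl(\Lambda^{(c)}(\phi)\bigr),
	\qquad
	\Pr(x'=j\mid\phi',x,\phi)=\Tr(\hat P^j\phi').
	\label{eq:update}
\end{equation}
Let $\rho_k$ be the lifted state in a given context. By linearity, the mean register $\tilde\rho_k:=\E\phi_k$ satisfies $\tilde\rho_k=\mathcal D_\eta(\Lambda^{(c_k)}(\tilde\rho_{k-1}))$. Induction gives the operator inequality
\begin{equation}
	\tilde\rho_k\geq(1-\eta)^k\rho_k\geq(1-\varepsilon)\rho_k.
	\label{eq:domination}
\end{equation}
The law of $x_k$ is the diagonal of $\tilde\rho_k$, so Eq.~\eqref{eq:error} holds. For unitary procedures Eq.~\eqref{eq:resolving} also holds, with $\rho_{(x,\phi)}=\phi$. Together with Eq.~\eqref{eq:netsize}, this proves Theorem~1(a).

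\subsubsection{State reconstruction from the finite realizer}

Although the probabilities are approximate, the reconstruction of \cite{DoukasPhase} remains exact. After $k<m$ unitary procedures, and for any initial distribution,
\begin{equation}
	\tilde\rho_k=(1-\eta)^k\rho_k+\bigl[1-(1-\eta)^k\bigr]I/N.
	\label{eq:meanregister}
\end{equation}
Now apply a CPTP continuation $\Lambda^{(c)}$, with effects $E_j^{(c)}=\Lambda^{(c)\dagger}(\hat P^j)$. The configuration probabilities of the realizer are
\begin{equation}
	p_c(j)=(1-\eta)\Tr\bigl(E_j^{(c)}\tilde\rho_k\bigr)+\eta/N.
\end{equation}
If the effects span the Hermitian matrices, these probabilities determine $\tilde\rho_k$, and Eq.~\eqref{eq:meanregister} then gives $\rho_k$. Every off-diagonal element of the lifted state is thus present in the finite realizer, multiplied by a known factor of at least $1-\varepsilon$.

\subsection{Lower bounds on the memory}
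\label{sec:lower}

\subsubsection{What the memory retains about the lifted state}

Fix any realizer with $M$ memory states. Start from $x_0=1$ and choose the settings independently and uniformly. The lifted state $\psi_k$ is then a random point of $\Omega$, with $\psi_0=\hat P^1$. In this subsection and in the Appendices, expectations include the average over contexts.

The group acts on real functions on $\Omega$ by $(\pi(g)f)(\phi)=f(g^\dagger\phi g)$. By a polynomial we mean a real-valued polynomial in the matrix entries of $\phi$. Let $V$ be a finite-dimensional invariant space of polynomials of mean zero, with the norm of $L^2(\mu)$. For a fixed $\xi_0\in V$, define
\begin{equation}
	\xi_k=\pi(U_{c_k})\xi_{k-1},
	\qquad
	v_k=\E[\xi_k\mid s_k].
	\label{eq:centroid}
\end{equation}
The vector $\xi_k$ follows the lifted evolution, while $v_k$ is its best estimate from the memory and takes at most $M$ values.

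Given $s_k$, the later settings and memory states are independent of $\xi_k$. If $w$ is the word formed by the next $b$ settings, the tower property therefore gives
\begin{equation}
	v_{k+b}=\E\bigl[\pi(U_w)v_k\mid s_{k+b}\bigr],
	\label{eq:tower}
\end{equation}
where $w$ is independent of $v_k$. In particular, $\E\|v_k\|$ cannot increase with $k$.

Random procedures spread $v_k$ over its orbit, and the memory must repeatedly merge the results back into $M$ values. Merging shortens the vectors. Our first estimate, proved in Appendix~\ref{app:loss}, quantifies this effect.

\paragraph{The memory inequality.}
{\itshape For each $V$ and $a>0$ there is a constant $C$ such that, whenever $\|\xi_0\|=1$ and $\E\|v_m\|\geq a$,
\begin{equation}
	m\leq C\Bigl[\log M+M^{1/(N-1)}\bigl(1-\E\|v_m\|^2\bigr)\Bigr].
	\label{eq:memoryineq}
\end{equation}}

To connect $v_m$ with configuration probabilities, we use the coherent-state kernel of degree $L$,
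\begin{equation}
	K(\phi,\psi)=B\,(\Tr\phi\psi)^L,
	\qquad B=B_L:=\binom{L+N-1}{N-1}.
\end{equation}
The moments $\int(\Tr\phi\psi)^L\,d\mu(\psi)=1/B_L$, together with symmetry about $\phi$, give $\int K(\phi,\psi)\,d\mu(\psi)=1$ and $\int K(\phi,\psi)\,\psi\,d\mu(\psi)=(I+L\phi)/(L+N)$. Apply Eq.~\eqref{eq:gapword} to the conjugation action on $\psi_0^{\otimes L}$ and $\psi_0^{\otimes(L+1)}$, which have unit Hilbert--Schmidt norm. For all $\phi,\chi\in\Omega$ this yields
\begin{equation}
	\bigl|\E K(\phi,\psi_k)-1\bigr|\leq B\lambda^k,
	\qquad
	\Bigl|\E\bigl[K(\phi,\psi_k)\Tr\chi\psi_k\bigr]-\frac{1+L\Tr\chi\phi}{L+N}\Bigr|\leq B\lambda^k.
	\label{eq:equidistribution}
\end{equation}

\subsubsection{Fixed error}

Suppose that the realizer has error at most $\varepsilon<1-1/N$. Choose $L$ so large that
\begin{equation}
	\alpha:=N\Bigl(\frac{L+1}{L+N}-\varepsilon\Bigr)-1>0.
\end{equation}
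In each context, $\Pr_{\mathbf c}(x_m=j)\geq\Tr(\hat P^j\psi_m)-\varepsilon$. Multiply by $K(\hat P^j,\psi_m)$, sum over $j$ and average over contexts. By Eq.~\eqref{eq:equidistribution},
\begin{equation}
	\E K(\hat P^{x_m},\psi_m)-1\geq\alpha-2NB\lambda^m\geq\alpha/2
	\label{eq:signal}
\end{equation}
once $m$ exceeds a threshold that does not depend on the realizer.

Let $V$ consist of the mean-zero polynomials of degree at most $L$, and let $\xi_0$ be $K(\cdot,\psi_0)-1$ normalized to unit length. The left side of Eq.~\eqref{eq:signal} is a fixed positive multiple of $\E\,\xi_m(\hat P^{x_m})$. This equals $\E\,v_m(\hat P^{x_m})$, because $x_m$ is a function of $s_m$. Evaluation at a point is bounded on $V$, so $\E\|v_m\|\geq a$ for some $a>0$ depending only on $N$ and $\varepsilon$.

Since $\log M\leq(N-1)M^{1/(N-1)}$, the memory inequality gives $m\leq CNM^{1/(N-1)}$. Adjusting the constant covers the finitely many smaller values of $m$. With part (a), this proves Theorem~1(b).

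\subsubsection{State-resolving realizers}

Take $V$ to be the mean-zero polynomials of degree one. Up to a constant factor in the norm, this is the space of traceless Hermitian matrices. Set $\xi_k=(\psi_k-I/N)/\sqrt{1-1/N}$. Every density matrix satisfies $\|\rho_s-I/N\|\leq\sqrt{1-1/N}$ in Hilbert--Schmidt norm, so Eq.~\eqref{eq:resolving} implies
\begin{equation}
	1-\frac1N-\varepsilon
	\leq\E\Tr\bigl[(\rho_{s_m}-I/N)(\psi_m-I/N)\bigr]
	\leq\Bigl(1-\frac1N\Bigr)\E\|v_m\|.
\end{equation}
For $\varepsilon\leq1/4$ we obtain $\E\|v_m\|\geq1-2\varepsilon\geq1/2$, and hence $1-\E\|v_m\|^2\leq4\varepsilon$. One of the two terms on the right of Eq.~\eqref{eq:memoryineq} is at least $m/2$. Therefore
\begin{equation}
	M_*(m,\varepsilon)\geq\min\Bigl\{e^{m/(2C)},\ \Bigl(\frac{m}{8C\varepsilon}\Bigr)^{N-1}\Bigr\},
\end{equation}
with $C$ independent of $\varepsilon$. If $\varepsilon\geq e^{-\kappa'm}$ with $\kappa'=1/(4CN)$, then $(m/\varepsilon)^{N-1}=O(e^{m/(2C)})$. With part (a), this proves Theorem~1(d).

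\subsubsection{Small error and exact realizers}

Our second estimate is Eq.~\eqref{eq:smallerror}, which is proved in Appendix~\ref{app:exact}. It has a different source. After a number of steps proportional to $\log M$, the smoothed distribution of $\psi_k$ associated with each memory state is close to a polynomial of degree $M^2$. Nonnegative combinations of these $M$ polynomials must then reproduce the zeros of the Born probabilities for all continuations, and they have too few minima to do so.

The rest of Theorem~1(c) follows from this estimate. The realizer of \cite{DoukasPhase} gives $\log M(m,\varepsilon)=O(m)$, and part (a) gives $O(\log(m/\varepsilon))$. In the other direction, additive constants can be absorbed because $M\geq2$. Part (b) at error $1/4$ then gives $\log m=O(\log M)$, while Eq.~\eqref{eq:smallerror} gives $\min\{m,\log(1/\varepsilon)\}=O(\log M)$. Adding these two bounds proves Eq.~\eqref{eq:bits}.

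The result also limits the Markov order. Suppose that each conditional \eqref{eq:conditionals} depends only on $x_0$, the current setting, and the $n\geq1$ preceding configurations and settings. Then $N(Nr)^n$ memory states suffice, so an exact realizer must have $n\geq(\kappa m-\log N)/\log(Nr)$. For context-dependent realizers, the unbounded history dependence anticipated in \cite{Fankhauser} thus grows linearly with time, and it already occurs for one qubit.

\section{Measurement with repeated recordings}

\subsection{Sequences of recording interactions}

We now allow any step to be a configuration recording. As in \cite{DoukasPhase}, its lift is the unitary $\sum_j\hat P^j\otimes R_j$, where $R_j$ takes the ready state of a device to a record of $j$. Each recording uses a fresh device, whose configuration is left unchanged afterwards. The experimenter may choose later settings as functions of the records. Measurements in other bases are obtained by placing rotations before and after a recording.

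For a string $\mathbf y$ of records, let $\rho_k(\mathbf y)$ be the unnormalized lifted state after $k$ steps. It is obtained by applying $\Lambda^{(c)}$ at ordinary steps and $\rho\mapsto\hat P^y\rho\hat P^y$ at a step with record $y$. The lift predicts
\begin{equation}
	\Pr(\mathbf y,\,x_k=j)=\Tr\bigl[\hat P^j\rho_k(\mathbf y)\bigr].
	\label{eq:records}
\end{equation}

A realizer is \emph{faithful} at a recording if, with probability one, it preserves the incoming configuration and writes it on the device. The faithful construction in \cite{DoukasPhase} treats a single recording and ends with it. Equation~\eqref{eq:records} asks for more, because the later trajectory must be correctly correlated with every record.

\subsection{Faithful recording with optimal memory}

\paragraph{Theorem 2.}
{\itshape For any family of CPTP procedures and any $0<\varepsilon<1$, there is a realizer with at most $N(4Nm/\varepsilon)^{N-1}$ memory states that is faithful at every recording. For all root configurations, all adaptive choices of settings and all $k\leq m$, it reproduces the joint law \eqref{eq:records} to within $\varepsilon$ in total variation. For a family of $r$ procedures, there is also an exact faithful realizer with at most $N^2(m+1)r^m$ memory states. Neither realizer reads the devices.}

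\medskip
To prove this, keep the update \eqref{eq:update} at ordinary steps. At a recording, use
\begin{equation}
	(x,\phi)\longmapsto(x,\hat P^x),\qquad y=x.
	\label{eq:recordupdate}
\end{equation}
This rule is faithful by construction. It is the usual collapse rule for a pure-state hidden variable, with the outcome supplied by the configuration already occupied. A related requirement, that block-diagonal unitaries cause no transitions between blocks, is Aaronson's indifference axiom \cite{Aaronson}.

Define $\tilde\rho_k(\mathbf y)$ in the same way as $\rho_k(\mathbf y)$, with every $\Lambda^{(c)}$ replaced by $\mathcal D_\eta\circ\Lambda^{(c)}$. We claim that
\begin{equation}
	\Pr(x_k=j\mid\phi_k,\mathbf y)=\Tr(\hat P^j\phi_k),
	\qquad
	\E\bigl[\phi_k\mathbf 1_{\mathbf y}\bigr]=\tilde\rho_k(\mathbf y),
	\label{eq:invariants}
\end{equation}
where $\mathbf 1_{\mathbf y}$ indicates that the records equal $\mathbf y$. Both identities hold at the root, and both update rules enforce the first. Since $\mathbf y$ fixes the next setting, an ordinary step preserves the second by linearity. At a recording, the induction hypothesis gives
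\begin{equation}
	\E\bigl[\phi_k\mathbf 1_{(\mathbf y,y)}\bigr]
	=\Pr(\mathbf y,\,x_{k-1}=y)\,\hat P^y
	=\hat P^y\tilde\rho_{k-1}(\mathbf y)\hat P^y,
\end{equation}
which completes the induction.

The realizer therefore has the joint law $\Tr[\hat P^j\tilde\rho_k(\mathbf y)]$. As in Eq.~\eqref{eq:domination}, we have $\tilde\rho_k(\mathbf y)\geq(1-\varepsilon)\rho_k(\mathbf y)$ for every $\mathbf y$. This bounds the total variation distance by $\varepsilon$.

For the exact realizer, allow the register to hold mixed states and use the deterministic update $\phi'=\Lambda^{(c)}(\phi)$. The same induction applies with $\eta=0$. The register is always the image of some $\hat P^i$ under at most $m$ procedures, so it takes at most $N(m+1)r^m$ values. This proves Theorem~2.

The lower bounds of Section~\ref{sec:lower} use only contexts without recordings. They therefore hold for every procedure family that contains a gapped one. For such families, faithfulness at all recordings costs at most a constant factor in memory at any fixed error $0<\varepsilon<1-1/N$.

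\section{Conclusion}

We have determined the memory needed to encode phase information in a context-dependent stochastic process. If any fixed error is tolerated, the exponentially many histories can be replaced by $O(m^{N-1})$ states. The resulting realizer still determines the lifted state exactly and records faithfully throughout an adaptive experiment. For gapped procedure families, no realizer with nontrivial accuracy uses fewer states by more than a constant factor. The exponent corresponds to storing each of the $2N-2$ real coordinates of a pure state at resolution $m^{-1/2}$.

Exact agreement with the lift requires a number of bits proportional to the number of steps. Up to a constant factor in that number, an exact realizer can do no better than to keep the full list of settings. The compression achieved by the density matrix is therefore available to a finite stochastic memory only approximately.

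Some finer questions remain open. For realizers that are not state-resolving, we have shown that the number of states depends polynomially on $1/\varepsilon$ until it saturates, but we have not determined the power. We have also not determined the exponential rate at zero error, or the dependence of the constants on $N$ and on the gap.

\appendix

\section{Loss of phase information in a finite memory}
\label{app:loss}

This appendix proves the memory inequality \eqref{eq:memoryineq}. We first show that all nonzero orbits in $V$ are at least $d$-dimensional, uniformly. We then find a relative entropy that decreases by a fixed amount at every step.

\subsection{The size of an orbit}

We show that there is a constant $C_V$ such that, for all nonzero $v\in V$ and all $\sigma>0$,
\begin{equation}
	\int_G\exp\Bigl(-\frac{\|\pi(g)v-v\|^2}{8\sigma^2}\Bigr)dg
	\leq C_V\Bigl(\frac{\sigma}{\|v\|}\Bigr)^d.
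	\label{eq:orbit}
\end{equation}
By scaling, we may take $\|v\|=1$.

The function $v$ is nonconstant, so its gradient in the Fubini--Study metric is nonzero at some $\phi\in\Omega$. Let $u$ be the unit tangent vector along that gradient. The group $G$ acts transitively on the unit tangent bundle of $\Omega$, which has dimension $2d-1$. The stabilizer of $u$ thus has dimension $\dim G-(2d-1)$.

The stabilizer $G_v$ of the function $v$ can move $u$ only to unit gradient vectors at regular points of the same level set. These form a manifold of dimension $d-1$. Hence
\begin{equation}
	\dim G_v\leq(d-1)+\dim G-(2d-1)=\dim G-d.
\end{equation}
It follows that the linear map $Y\mapsto d\pi(Y)v$ on the Lie algebra has rank at least $d$. By compactness of the unit sphere of $V$, its $d$th largest singular value is at least some $\beta>0$ independent of $v$.

Restrict $Y$ to the span of the top $d$ right singular vectors. There is a radius $t_0>0$, also independent of $v$, such that for $|Y|\leq t_0$ the derivative of $Y\mapsto\pi(e^Y)v$ is within $\beta/2$ of its value at zero. On this $d$-dimensional ball,
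\begin{equation}
	\|\pi(e^Y)v-\pi(e^{Y'})v\|\geq\tfrac12\beta\,|Y-Y'|.
\end{equation}
A maximal subset of the ball with separations greater than $4\tau/\beta$ has at least $(\beta t_0/(4\tau))^d$ elements. The closed balls of radius $\tau$ about their images are disjoint. By invariance of Haar measure, each contains $\pi(g)v$ with the same probability. Thus, for every $\tau>0$,
\begin{equation}
	\Pr\nolimits_g\bigl(\|\pi(g)v-v\|\leq\tau\bigr)\leq\Bigl(\frac{4\tau}{\beta t_0}\Bigr)^d.
\end{equation}
Integrating against $\frac{\tau}{4\sigma^2}e^{-\tau^2/(8\sigma^2)}\,d\tau$ gives Eq.~\eqref{eq:orbit}.

\subsection{A decreasing relative entropy}

Let $Z$ be an independent standard Gaussian vector in $V$, and let $\gamma$ be the density of $\sigma Z$. For a random vector $v$ with finitely many values, let $p_v$ be the density of $v+\sigma Z$. Define
\begin{equation}
	F(v):=D(p_v\|\gamma)=\frac{\E\|v\|^2}{2\sigma^2}-I(v;\,v+\sigma Z),
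\end{equation}
where $D$ is relative entropy and $I$ is mutual information. The second form follows by expanding $\log\gamma$. The vector $v_0=\xi_0$ is deterministic and $v_m$ takes at most $M$ values, so
\begin{equation}
	F(v_0)-F(v_m)\leq\frac{1-\E\|v_m\|^2}{2\sigma^2}+\log M.
	\label{eq:budget}
\end{equation}

Each step consists of a random rotation $v_k\mapsto\tilde v:=\pi(U_{c_{k+1}})v_k$, followed by the merging $v_{k+1}=\E[\tilde v\mid s_{k+1}]$.

\paragraph{Merging.}
The function
\begin{equation}
	f(z):=\log\frac{p_{v_{k+1}}(z)}{\gamma(z)}
	=\log\E\exp\Bigl(\frac{\langle z,v_{k+1}\rangle}{\sigma^2}-\frac{\|v_{k+1}\|^2}{2\sigma^2}\Bigr)
\end{equation}
is convex. Jensen's inequality, conditional on $s_{k+1}$ and $Z$, gives
\begin{equation}
	F(v_{k+1})=\E f(v_{k+1}+\sigma Z)\leq\E f(\tilde v+\sigma Z)
	=F(\tilde v)-D(p_{\tilde v}\|p_{v_{k+1}})\leq F(\tilde v).
	\label{eq:merging}
\end{equation}

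\paragraph{Rotation.}
Write $p=p_{v_k}$ and $p_c=p\circ\pi(U_c)^{-1}$. The setting is independent of $v_k$ and $\gamma$ is rotation invariant. Hence $p_{\tilde v}=r^{-1}\sum_cp_c$ and $D(p_c\|\gamma)=F(v_k)$, so that
\begin{equation}
	F(v_k)-F(\tilde v)=\frac1r\sum_cD(p_c\|p_{\tilde v}).
\end{equation}
The group $G$ acts unitarily on $L^2(V)$, taken with Lebesgue measure. In this representation, let $A$ be the average over the $U_c$ and let $\Pi$ be the average over $G$. Using the standard bound $D(q\|q')\geq2(1-\langle\sqrt q,\sqrt{q'}\rangle)$, the Cauchy--Schwarz inequality and Eq.~\eqref{eq:gap}, we obtain
\begin{equation}
	F(v_k)-F(\tilde v)
	\geq2\bigl(1-\|A\sqrt p\|\bigr)
	\geq1-\|A\sqrt p\|^2
	\geq(1-\lambda^2)\bigl(1-\|\Pi\sqrt p\|^2\bigr).
	\label{eq:rotation}
\end{equation}

\subsection{Choice of the smoothing scale}

It remains to choose $\sigma$ so that $\sqrt p$ is far from invariant. Write $p=\sum_sq_s\gamma_s$, where $q_s=\Pr(s_k=s)$ and $\gamma_s$ is the translate of $\gamma$ centered at $v_k(s)$. Let $S'$ be the set of states with $\|v_k(s)\|\geq a/2$. Since $\|v_k\|\leq1$ and $\E\|v_k\|\geq\E\|v_m\|\geq a$, this set has probability at least $a/2$.

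Square roots of translates of $\gamma$ centered at $v$ and $v'$ have inner product $e^{-\|v-v'\|^2/(8\sigma^2)}$. For $s\in S'$, Eq.~\eqref{eq:orbit} therefore gives
\begin{equation}
	\|\Pi\sqrt{\gamma_s}\|^2=\langle\sqrt{\gamma_s},\Pi\sqrt{\gamma_s}\rangle\leq C_V(2\sigma/a)^d.
\end{equation}
Pointwise, $\sqrt p\leq\sum_{s\in S'}\sqrt{q_s\gamma_s}+(\sum_{s\notin S'}q_s\gamma_s)^{1/2}$. The operator $\Pi$ is a contraction that preserves pointwise order, and $\sum_s\sqrt{q_s}\leq\sqrt M$. Thus
\begin{equation}
	\|\Pi\sqrt p\|\leq\bigl[MC_V(2\sigma/a)^d\bigr]^{1/2}+\sqrt{1-a/2}.
\end{equation}
Choose $\sigma$ so that the first term equals $a/8$. Then $\sigma^{-2}$ is $M^{2/d}=M^{1/(N-1)}$ times a constant depending only on $V$ and $a$, and $\|\Pi\sqrt p\|\leq1-a/8$. Equations~\eqref{eq:merging} and \eqref{eq:rotation} now give
\begin{equation}
	F(v_k)-F(v_{k+1})\geq(1-\lambda^2)\,a/8,\qquad 0\leq k<m.
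\end{equation}
Summing over $k$ and comparing with Eq.~\eqref{eq:budget} proves Eq.~\eqref{eq:memoryineq}.

\section{Memory at small error}
\label{app:exact}

This appendix proves Eq.~\eqref{eq:smallerror}. Suppose that a realizer with $M\geq2$ memory states has error at most $\varepsilon$, and that
\begin{equation}
	\varepsilon\leq(4M)^{-8},\qquad m\geq\kappa^{-1}\log M.
	\label{eq:contrary}
\end{equation}
We derive a contradiction when $\kappa$ is small enough in terms of $N$ and $\lambda$. We use the random context of Section~\ref{sec:lower} and set
\begin{equation}
	k=\lfloor m/2\rfloor,\qquad \ell=M^2,\qquad Q=64M^4,\qquad
	\delta=\frac1{8Q^2},\qquad L=N/\delta.
\end{equation}
In particular, $\varepsilon\leq\delta$.

\subsection{Decay of high harmonics}

We recall the harmonic decomposition on complex projective space. The polynomials of degree at most $L$ form an orthogonal sum $W_0\oplus\cdots\oplus W_L$ of absolutely irreducible representations, with $\dim W_j=B_j^2-B_{j-1}^2$ for $j\geq1$. Consequently $2j+1\leq\dim W_j\leq B^2$ for $j\leq L$. Since $\Omega$ is homogeneous, every $f\in W_j$ satisfies $\|f\|_\infty\leq\sqrt{\dim W_j}\,\|f\|\leq B\|f\|$.

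Take $V=W_j$ with $j>\ell$ in Eq.~\eqref{eq:centroid}, and let $b$ be the least integer with $\lambda^b\leq1/(2M^2)$. For unit vectors $u,v\in W_j$ and a random word $w$ of length $b$, Schur orthogonality and Eq.~\eqref{eq:gapword} for $\pi\otimes\pi$ give
\begin{equation}
	\E\,\langle u,\pi(U_w)v\rangle^2\leq\frac1{\dim W_j}+\lambda^b\leq\frac1{M^2}.
\end{equation}
Consider the block from time $n$ to time $n+b$. Let $u_s$ be a unit vector along $v_{n+b}(s)$, chosen arbitrarily if that vector vanishes. By Eq.~\eqref{eq:tower} and Jensen's inequality conditional on $v_n$,
\begin{equation}
	\E\|v_{n+b}\|
	=\E\,\langle u_{s_{n+b}},\pi(U_w)v_n\rangle
	\leq\E\Bigl(\sum_s\langle u_s,\pi(U_w)v_n\rangle^2\Bigr)^{1/2}
	\leq M^{-1/2}\,\E\|v_n\|.
\end{equation}
The length $b$ is at most a constant times $\log M$. Hence there is $\omega>0$, depending only on $\lambda$, such that
\begin{equation}
	\E\|v_k\|\leq M^{-\lfloor k/b\rfloor/2}\|\xi_0\|\leq M^{1/2}e^{-\omega k}\|\xi_0\|.
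	\label{eq:decay}
\end{equation}

For each $s\in S_k$, define the nonnegative polynomial
\begin{equation}
	h_s(\phi)=\E\bigl[K(\phi,\psi_k)\,\mathbf 1_{\{s_k=s\}}\bigr].
\end{equation}
Its component in $W_j$, for $j\geq1$, is $h_{s,j}=\Pr(s_k=s)\,v_k(s)$, where $\xi_0$ is the $W_j$-component of $K(\cdot,\psi_0)$. This $\xi_0$ has norm at most $B$. Putting $\zeta_s=\sum_{\ell<j\leq L}\|h_{s,j}\|_\infty$, we find from Eq.~\eqref{eq:decay} that
\begin{equation}
	\sum_s\zeta_s\leq LB^2M^{1/2}e^{-\omega k}.
\end{equation}

The quantities $L$, $B$ and $1/\delta$ are bounded by powers of $M$ whose exponents depend only on $N$. We can therefore choose $\kappa=\kappa(N,\lambda)$ so that Eq.~\eqref{eq:contrary} implies
\begin{equation}
	\sum_s\zeta_s\leq\delta,\qquad B\lambda^k\leq\delta,\qquad \lambda^{m-k}<(\delta/2)^d.
	\label{eq:smallness}
\end{equation}
The polynomials $g_s:=\zeta_s+\sum_{j\leq\ell}h_{s,j}$ have degree at most $\ell$. They satisfy
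\begin{equation}
	0\leq h_s\leq g_s\leq h_s+2\zeta_s\leq2,
	\label{eq:lowdegree}
\end{equation}
where the last inequality uses $\sum_sh_s\leq1+\delta$, from Eq.~\eqref{eq:equidistribution}.

\subsection{Constraints from the continuations}

Fix $\chi\in\Omega$. The balls of radius $\delta/2$ about $\chi$ and about $\hat P^1$ both have measure $\nu=(\delta/2)^d$. Rotate the first by a random word of length $m-k$. By Eq.~\eqref{eq:gapword} in $L^2(\mu)$, its expected overlap with the second is at least $\nu^2-\lambda^{m-k}\nu$, which is positive. There is thus a continuation $w$ of that length for which $\chi'=U_w^\dagger\hat P^1U_w$ is within distance $\delta$ of $\chi$.

Let $f_s\in[0,1]$ be the probability that this continuation, started in memory state $s$, ends in configuration $1$. For every prefix $(c_1,\ldots,c_k)$, Eq.~\eqref{eq:error} gives
\begin{equation}
	\Bigl|\sum_sf_s\Pr(s_k=s\mid c_1,\ldots,c_k)-\Tr\chi'\psi_k\Bigr|\leq\varepsilon.
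\end{equation}
Multiply by $K(\phi,\psi_k)$ and average over prefixes. Equations~\eqref{eq:equidistribution} and \eqref{eq:smallness} yield
\begin{equation}
	\Bigl|\sum_sf_sh_s(\phi)-\frac{1+L\Tr\chi'\phi}{L+N}\Bigr|\leq\varepsilon(1+\delta)+\delta\leq3\delta.
\end{equation}
The fraction differs from $\Tr\chi'\phi$ by at most $N/L=\delta$. Replacing $\chi'$ by $\chi$ adds at most $\delta$ to the error, and replacing the $h_s$ by the $g_s$ adds at most $2\delta$. For every $\chi$ we have therefore found coefficients $f_s\in[0,1]$ with
\begin{equation}
	\Bigl|\sum_sf_sg_s(\phi)-\Tr\chi\phi\Bigr|\leq7\delta\leq\frac1{Q^2}
	\qquad\text{for all }\phi\in\Omega.
	\label{eq:factorization}
\end{equation}

\subsection{Counting the zeros of the Born probabilities}

Let $\phi_t$ project onto $\cos t\,|1\rangle+\sin t\,|2\rangle$, and abbreviate $g_s(\phi_t)$ to $g_s(t)$. Divide $[0,\pi]$ into $Q$ steps with endpoints $t_i=i\pi/Q$.

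For each $i<Q$, apply Eq.~\eqref{eq:factorization} with $\chi=\phi_{t_i+\pi/2}$. The Born probability $\Tr\chi\phi_t$ vanishes at $t_i$, and at $t_{i+1}$ it equals $\sin^2(\pi/Q)\geq4/Q^2$. Hence $\sum_sf_s[g_s(t_{i+1})-2g_s(t_i)]\geq1/Q^2$, and some $s$ satisfies
\begin{equation}
	g_s(t_{i+1})\geq2g_s(t_i)+\frac1{MQ^2}.
	\label{eq:steep}
\end{equation}
Call step $i$ \emph{steep} for $s$ when this inequality holds. Each of the $Q$ steps is steep for at least one memory state.

Now fix $s$. The function $g_s(t)$ is a trigonometric polynomial of degree at most $\ell$ in $2t$. The interval $[0,\pi]$ therefore splits into at most $2\ell+1$ pieces on which it is monotone, and at most $2\ell$ steps contain a boundary between pieces in their interior. Every other steep step lies within an increasing piece.

Within one such piece, Eq.~\eqref{eq:steep} shows that the values at the right endpoints of successive steep steps at least double. By Eqs.~\eqref{eq:lowdegree} and \eqref{eq:steep}, these values lie between $1/(MQ^2)$ and $2$. The piece thus contains at most $1+\log_2(2MQ^2)$ steep steps. Summing over pieces and memory states gives
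\begin{equation}
	Q\leq M(2\ell+1)\bigl[2+\log_2(2MQ^2)\bigr]
	\leq3M^3(15+9\log_2M)<50M^4,
\end{equation}
where we used $M\geq2$ and $\log_2M\leq M$. This contradicts $Q=64M^4$. The two conditions in Eq.~\eqref{eq:contrary} cannot both hold, which proves Eq.~\eqref{eq:smallerror}.

\end{document}
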